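\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Short proofs for multivariate Ruijsenaars functions]{Multivariate Ruijsenaars functions: short proofs of the difference equations and of unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt and Ledoux showed that nested products of Ruijsenaars' hypergeometric functions satisfy four systems of difference equations and are kernels of unitary integral transforms. We give short proofs of both theorems, independent of each other. The difference equations follow by iterating one contiguous relation. Unitarity follows by reading the Barnes integral for the kernel as a factorization of the transform, which then acts on test functions by a reflection and a multiplication. This argument needs no eigenvalue equation, asymptotic expansion of the kernel or Green identity. It treats positive and complex conjugate periods together, and it applies on a larger parameter domain.
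\end{abstract}

\maketitle

\section{Introduction}

The $R$-function of Ruijsenaars \cite{R1,R2,R3} is a Barnes integral of hyperbolic gamma functions that generalizes the Gauss function ${}_2F_1$. It depends on two periods $w_1,w_2$, two variables $x,y$ and four parameters, here called $\lambda,u,\rho,\sigma$. For positive periods and suitable imaginary parameters, Ruijsenaars \cite{R3} proved by scattering theory that it defines a unitary transform. For real parameters it is, up to normalization, the $6j$-symbol of Ponsot and Teschner \cite{PT}; see \cite{Ro}. Van de Bult \cite{vdB} obtained it as a pairing of two eigenfunctions in a representation of the modular double of $U_q(\mathfrak{sl}_2)$.

Starting from this pairing, Groenevelt and Ledoux \cite{GL} introduced nested products of $R$-functions, in analogy with the polynomials of Gasper and Rahman \cite{GR}, and proved two main theorems. The first gives four systems of difference equations, derived from iterated coproducts of twisted primitive elements. The second states that the products are kernels of unitary transforms when $\rho,\sigma$ are real, the other parameters are imaginary and suitably restricted, and the periods are positive or complex conjugate. Its substance is the case of one variable. There the proof in \cite{GL} combines the eigenvalue equation, a uniform asymptotic expansion of the kernel in a strip, a Green identity, a weak limit of Casorati determinants, and the $W(D_4)$-symmetry of \cite{R2}.

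We reprove both theorems. For the difference equations (Theorem~\ref{thm:difference}) we use a contiguous relation that has the same coefficient on its two sides, evaluated at neighboring variables. The sum over all shifts can therefore be carried out one index at a time.

For unitarity (Theorems~\ref{thm:one} and~\ref{thm:multi}) we use that the kernel has the form
\[
\int S(z+\lambda+u\pm x)\,d(z)\,S(z\pm y)\dd z,
\]
where $S$ is a shifted hyperbolic gamma function. A residue calculation inverts the operator $E$ with kernel $S(z\pm x)$. On functions $E\phi$ the transform then becomes the map $\phi(z)\mapsto d(z)\phi(-z-\lambda-u)$, whose inverse can be read off. This gives unitarity for all $\lambda,u\in i(-w,w)$, where $w=(w_1+w_2)/2$. In \cite{GL} it is assumed in addition that $\Im\lambda$, $\Im u$ and $\Im(\lambda+u)$ exceed $\min_j\Re w_j-w$. Besides basic properties of the gamma function, the only special function identity that we quote for this proof is the hyperbolic Saalsch\"utz integral.

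Several ingredients have earlier sources. The operator $E$ is Kashaev's transform \cite{Ka}, whose role for the modular double is explained in \cite{DF,NT}. Lemmas~\ref{lem:inversion} and~\ref{lem:total} are variants of his completeness and orthogonality relations, and the telescoping in the first is in the spirit of his argument. We prove both in full, as we need them outside the $L^2$ setting. Lemma~\ref{lem:sign} is the case of the $W(D_4)$-symmetry used in \cite{GL}; we prove it by the standard double integral method, as in \cite{BRS}. Belousov and Khoroshkin \cite{BK} deduce unitarity from an inversion formula and a reflection symmetry for the type $A$ Ruijsenaars system. Contiguous relations are applied to nested products of $q$-Racah polynomials in \cite{CFGR}. Lemma~\ref{lem:H} and the passage from one to several variables in Theorem~\ref{thm:multi} follow \cite{GL}, and we include their proofs.

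Section~\ref{sec:functions} contains the definitions. The difference equations are proved in Section~\ref{sec:difference} and unitarity in Section~\ref{sec:transform}; either section can be read without the other. The appendix lists the facts about the gamma function that we quote.

\subsection{Notation}
A sign $\pm$ inside an argument stands for the product over both signs, so $f(a\pm x)$ has two factors and $f(a\pm x\pm y)$ has four. The periods always satisfy $\Re w_1,\Re w_2>0$. We write $G$ for the hyperbolic gamma function and put
\[
w:=\frac{w_1+w_2}{2},\qquad w_0:=\min_j\Re w_j,\qquad \alpha:=\frac{2\pi}{w_1w_2},\qquad S(z):=G(z-iw).
\]

\section{Multivariate Ruijsenaars functions}
\label{sec:functions}

We use the normalization of \cite{GL}. For positive or complex conjugate periods let
\begin{equation}\label{eq:psi-H}
H^\lambda_{x,\rho}(z):=\frac{S(z+\frac\lambda2\pm x)}{G(z-\frac\lambda2\pm\rho)},
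\qquad
\psi^{\lambda,u}_{\rho,\sigma}(x,y):=\int H^\lambda_{x,\rho}(z+u)H^{-\lambda}_{y,\sigma}(z)\dd z .
\end{equation}
The contour is a deformation of $\R$ that passes above the poles of the numerators and below the zeros of the denominators. Up to gamma factors $\psi$ is the $R$-function, so it continues meromorphically in all eight arguments to the domain $\Re w_1,\Re w_2>0$ \cite[Theorem~2.2]{R1}. This continuation is used only in Section~\ref{sec:difference}.

Translating $z$ by $\lambda/2$ gives
\begin{equation}\label{eq:psi-S}
\begin{gathered}
\psi^{\lambda,u}_{\rho,\sigma}(x,y)=\int S(z+\lambda+u\pm x)\,d(z)\,S(z\pm y)\dd z,\\
d(z):=\frac1{G(z+u\pm\rho)G(z+\lambda\pm\sigma)}.
\end{gathered}
\end{equation}
From \eqref{eq:psi-S}, and from \eqref{eq:psi-H} after a translation by $-u$, we see that
\begin{equation}\label{eq:symmetries}
\psi^{\lambda,u}_{\rho,\sigma}(x,y)=\psi^{u,\lambda}_{\sigma,\rho}(x,y)=\psi^{-\lambda,-u}_{\sigma,\rho}(y,x).
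\end{equation}
For $\boldsymbol x,\boldsymbol y,\boldsymbol\lambda,\boldsymbol u\in\C^N$, the multivariate function is
\begin{equation}\label{eq:nested}
\boldsymbol\psi(\boldsymbol x,\boldsymbol y):=\prod_{k=1}^N\psi^{\lambda_k,u_k}_{x_{k-1},y_{k+1}}(x_k,y_k),
\qquad x_0:=\rho,\quad y_{N+1}:=\sigma .
\end{equation}
It is symmetric in $w_1,w_2$. By \eqref{eq:symmetries} it is also invariant under
\begin{equation}\label{eq:reversal}
(\boldsymbol x,\boldsymbol y,\boldsymbol\lambda,\boldsymbol u,\rho,\sigma)\longmapsto
(\boldsymbol y^{\mathrm r},\boldsymbol x^{\mathrm r},-\boldsymbol\lambda^{\mathrm r},-\boldsymbol u^{\mathrm r},\sigma,\rho),
\end{equation}
where $\mathrm r$ reverses the order of the components.

\section{Difference equations}
\label{sec:difference}

In this section we prove a contiguous relation for $\psi$ and iterate it along the product \eqref{eq:nested}. Let $q:=e^{i\pi w_1/w_2}$, assume $q^4\ne1$, and put $\nu_s:=2\cosh(2\pi s/w_2)$.

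\subsection{A contiguous relation}
Define
\[
A(x,\rho):=i\,\frac{\cosh\frac\pi{w_2}(x+\rho-\lambda+\frac{iw_1}2)}{\sinh\frac{2\pi x}{w_2}},
\qquad
a_u:=\frac{qe^{2\pi u/w_2}-q^{-1}e^{-2\pi u/w_2}}{q^2-q^{-2}},
\]
and for $\xi,\eta\in\{-1,0,1\}$,
\begin{align*}
\mathfrak b_\xi(s,r)&:=\frac{i}{q-q^{-1}}\bigl(a_u\nu_s+a_{-u}\nu_{s-i\xi w_1}+\nu_r\bigr),\\
\mathfrak e^\lambda_{\eta,\xi}(\rho,x)&:=\sum_{\substack{\epsilon,\epsilon'\in\{1,-1\}\\ \epsilon+\epsilon'=-2\xi}}
A(\epsilon x,\tau\rho)\,A\bigl(\epsilon'(x+\tfrac{i\epsilon w_1}2),\tau'(\rho+\tfrac{i\tau w_1}2)\bigr).
\end{align*}
Here $(\tau,\tau')$ is $(1,1)$, $(1,-1)$, $(-1,-1)$ for $\eta=-1,0,1$, respectively. These are the terminal and local coefficients of \cite[Section~5.4]{GL}. From $qa_s+q^{-1}a_{-s}=e^{2\pi s/w_2}$, used at $u$ and $-u$, we get
\begin{equation}\label{eq:nu}
a_u\nu_{s+u-iw_1/2}+a_{-u}\nu_{s+u+iw_1/2}=\nu_s .
\end{equation}

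\begin{lemma}\label{lem:H}
For $\eta\in\{-1,0,1\}$,
\begin{align}
\nu_xH^\lambda_{x,\rho}(z)&=\nu_{z+\lambda/2}H^\lambda_{x,\rho}(z)+(\nu_\rho+\nu_{z-\lambda/2+iw_1/2})H^\lambda_{x,\rho}(z+iw_1),\label{eq:H1}\\
H^\lambda_{x,\rho}(z-iw_1)&=\sum_{\xi=-1}^1\mathfrak e^\lambda_{\eta,\xi}(\rho,x)H^\lambda_{x-i\xi w_1,\rho-i\eta w_1}(z).\label{eq:H2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:G-difference}, the shift $z\mapsto z+iw_1$ multiplies the numerator of $H$ by $\nu_x-\nu_{z+\lambda/2}$ and the denominator by $\nu_\rho+\nu_{z-\lambda/2+iw_1/2}$. This is \eqref{eq:H1}.

With $(X,P,Q):=\frac\pi{w_2}(x,\ \rho-\lambda+\frac{iw_1}2,\ z+\frac\lambda2-\frac{iw_1}2)$ we have likewise
\[
A(x,\rho)\,\frac{H^\lambda_{x+iw_1/2,\rho+iw_1/2}(z)}{H^\lambda_{x,\rho}(z-iw_1/2)}
=\frac{\cosh(P+X)\sinh(Q+X)}{\sinh(2X)\cosh(P+Q)} .
\]
The values of the right side at $X$ and $-X$ add up to $1$. Since $H$ is even in $x$ and in $\rho$,
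\[
H^\lambda_{x,\rho}(z-\tfrac{iw_1}2)=\sum_{\epsilon\in\{1,-1\}}A(\epsilon x,\tau\rho)H^\lambda_{x+i\epsilon w_1/2,\rho+i\tau w_1/2}(z),\qquad\tau\in\{1,-1\}.
\]
Using this with $\tau$ and then with $\tau'$ gives \eqref{eq:H2}.
\end{proof}

\begin{proposition}\label{prop:contiguous}
For $\eta\in\{-1,0,1\}$ we have the identity of meromorphic functions
\[
\sum_{\xi=-1}^1\mathfrak e^\lambda_{\eta,\xi}(\rho,x)\,\mathfrak b_\xi(x,\sigma)\,\psi^{\lambda,u}_{\rho-i\eta w_1,\sigma}(x-i\xi w_1,y)
=\mathfrak b_\eta(\rho,y)\,\psi^{\lambda,u}_{\rho,\sigma}(x,y).
\]
\end{proposition}

\begin{proof}
By the identity theorem we may take $w_2>3w_1>0$ and all other arguments real, with $x\neq0$. The line $\R+iw/2$ is then a contour for every $\psi$ in the statement. Write $H(z):=H^\lambda_{x,\rho}(z+u)$, $F:=H^{-\lambda}_{y,\sigma}$, $\rho':=\rho-i\eta w_1$ and
$H_\xi(z):=\mathfrak e^\lambda_{\eta,\xi}(\rho,x)H^\lambda_{x-i\xi w_1,\rho'}(z+u)$. By Lemma~\ref{lem:H},
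\begin{align*}
\textstyle\sum_\xi H_\xi(z)&=H(z-iw_1),\\
\textstyle\sum_\xi\nu_xH_\xi(z)&=\nu_{z+u+\lambda/2-iw_1}H(z-iw_1)+(\nu_\rho+\nu_{z+u-\lambda/2-iw_1/2})H(z),\\
\textstyle\sum_\xi\nu_{x-i\xi w_1}H_\xi(z)&=\nu_{z+u+\lambda/2}H(z-iw_1)+(\nu_{\rho'}+\nu_{z+u-\lambda/2+iw_1/2})H(z).
\end{align*}
Add these equations with weights $\nu_\sigma,a_u,a_{-u}$. By \eqref{eq:nu} the right side becomes
\[
(\nu_\sigma+\nu_{z+\lambda/2-iw_1/2})H(z-iw_1)+(a_u\nu_\rho+a_{-u}\nu_{\rho'}+\nu_{z-\lambda/2})H(z).
\]
Now multiply by $F(z)$ and integrate. In the first term we may replace $z$ by $z+iw_1$, because $H$ and $F$ are holomorphic in $0<\Im z<w$ and decay there like $e^{-\alpha w|\Re z|}$, while $\nu_z=O(e^{\alpha w_1|\Re z|})$. By \eqref{eq:H1} for $F$, that term turns into $(\nu_y-\nu_{z-\lambda/2})H(z)F(z)$. The total is $(a_u\nu_\rho+a_{-u}\nu_{\rho'}+\nu_y)\psi^{\lambda,u}_{\rho,\sigma}(x,y)$, as required.
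\end{proof}

\subsection{The multivariate equations}
Let $u_1=\dots=u_N=u$. For $1\le j\le N$ define
\begin{multline*}
(\mathcal D_jf)(\boldsymbol x):=\sum_{\boldsymbol\xi}\mathfrak b_{\xi_N}(x_N,\sigma)
\Biggl(\,\prod_{k=N-j+1}^N\mathfrak e^{\lambda_k}_{\xi_{k-1},\xi_k}(x_{k-1},x_k)\Biggr)f(\boldsymbol x-iw_1\boldsymbol\xi)\\
-\mathfrak b_0(x_{N-j},\sigma)f(\boldsymbol x),
\end{multline*}
where $\boldsymbol\xi$ runs over $\{0\}^{N-j}\times\{-1,0,1\}^j$ and $\xi_0:=0$.

\begin{theorem}[Groenevelt--Ledoux \cite{GL}]\label{thm:difference}
Let $\Re w_1,\Re w_2>0$ and $q^4\ne1$. As meromorphic functions,
\[
\mathcal D_j\boldsymbol\psi(\,\cdot\,,\boldsymbol y)=i\,\frac{\nu_{y_{N-j+1}}-\nu_\sigma}{q-q^{-1}}\,\boldsymbol\psi(\,\cdot\,,\boldsymbol y),\qquad j=1,\dots,N.
\]
The system in $\boldsymbol y$ obtained by the substitution \eqref{eq:reversal} holds as well. If $e^{4\pi iw_2/w_1}\ne1$, so do the two systems with $w_1$ and $w_2$ interchanged.
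\end{theorem}

\begin{proof}
Sum over $\xi_N$ first. By Proposition~\ref{prop:contiguous} this removes the last coefficient $\mathfrak e$, removes both shifts from the last factor of \eqref{eq:nested}, and replaces $\mathfrak b_{\xi_N}(x_N,y_{N+1})$ by $\mathfrak b_{\xi_{N-1}}(x_{N-1},y_N)$. The sum over $\xi_{N-1}$ now has the same form. After $j$ steps we are left with $\mathfrak b_0(x_{N-j},y_{N-j+1})\boldsymbol\psi$, and subtracting $\mathfrak b_0(x_{N-j},\sigma)\boldsymbol\psi$ gives the eigenvalue. The other systems follow from the two invariances of $\boldsymbol\psi$.
\end{proof}

\section{The Ruijsenaars transform}
\label{sec:transform}

In this section the periods are positive or complex conjugate, $\rho,\sigma\in\R$, and $x,y\ge0$. Put
\[
m(x):=\frac{G(iw\pm2x)}{w_1w_2},\qquad h^\lambda_\rho(x):=G(\lambda\pm\rho\pm x),\qquad
h:=h^\lambda_\rho h^u_\sigma,\qquad\widehat h:=h^{-\lambda}_\sigma h^{-u}_\rho .
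\]
By \eqref{eq:G-symmetries} we have $h^{-\lambda}_\rho=1/h^\lambda_\rho$, and $h^\lambda_\rho(x)=|G(\lambda+\rho\pm x)|^2>0$ for $\lambda\in i(-w,w)$.

Multiplying all periods, parameters and variables by $c>0$ multiplies $\psi$ by $c$ and $m(x)\dd x$ by $c^{-1}$. This does not affect the two theorems below, so we assume $w_1w_2=1$. Then $-2\pi i$ times the residue of $S$ at $0$ equals $1$, and by \eqref{eq:G-difference}
\begin{equation}\label{eq:m}
m(x)=\frac1{S(\pm2x)}=4\sinh\frac{2\pi x}{w_1}\sinh\frac{2\pi x}{w_2}.
\end{equation}
In particular $m$ is positive and $O(e^{2\alpha wx})$ on $(0,\infty)$.

\subsection{The kernel}
For $|\Im\lambda|,|\Im u|<w$ and $\ell:=\Im(\lambda+u)$, the contour in \eqref{eq:psi-S} can be any line $\R+ic$ with
\[
\max(0,-\ell)<c<w-\max(\Im\lambda,\Im u).
\]
By \eqref{eq:G-bound} and \eqref{eq:S-bound}, the integrand at $z=t+ic$ is at most a constant times
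\begin{equation}\label{eq:integrand}
\exp\Bigl(\alpha\bigl[(c+\ell-w)\max(|t|,x)+(c-w)\max(|t|,y)-(2c+\ell)|t|\bigr]\Bigr),
\end{equation}
locally uniformly in the parameters. This is $O(e^{C(x+y)-2\alpha w|t|})$ for some $C$. Hence $\psi$ is continuous in $(\rho,\sigma,x,y)$, holomorphic in $(\lambda,u)$, and of at most exponential growth in $(x,y)$. For imaginary $\lambda,u$ it is real, since $z\mapsto-\bar z$ conjugates the integrand.

\begin{lemma}\label{lem:sign}
For $|\Im\lambda|,|\Im u|<w$ we have
$\psi^{\lambda,u}_{\rho,\sigma}(x,y)=h(x)\widehat h(y)\psi^{-\lambda,-u}_{\rho,\sigma}(x,y)$.
\end{lemma}

\begin{proof}
Let $\lambda,u$ be small with $\Im\lambda>0$. Apply the Saalsch\"utz integral \eqref{eq:saalschutz} with
$\boldsymbol a=(\lambda-z,-\frac\lambda2+x,-\frac\lambda2-x)$ and $\boldsymbol b=(\lambda+z,iw-\frac\lambda2+\rho,iw-\frac\lambda2-\rho)$. For $\Im z$ near $w/2$ it gives
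\[
\int_{\R+z}S(\lambda\pm(z-t))H^{-\lambda}_{x,\rho}(t)\dd t=S(2\lambda)h^{-\lambda}_\rho(x)H^\lambda_{x,\rho}(z).
\]
Use this to integrate $H^{-\lambda}_{x,\rho}(t+u)S(\lambda\pm(z-t))H^{-\lambda}_{y,\sigma}(z)$ over $(\R+iw/2)^2$ in both orders. The middle factor is bounded and the outer ones decay exponentially, so the results agree:
\[
h^{-\lambda}_\rho(x)\psi^{\lambda,u}_{\rho,\sigma}(x,y)=h^{-\lambda}_\sigma(y)\psi^{-\lambda,u}_{\rho,\sigma}(x,y).
\]
This extends analytically to $|\Im\lambda|,|\Im u|<w$. By the first symmetry in \eqref{eq:symmetries}, the same formula reverses the sign of $u$. Combining the two reversals proves the lemma.
\end{proof}

\subsection{Kashaev's transform}
We call a function \emph{rapidly decreasing} if it is $O(e^{-M|\Re z|})$ for every $M$. Let $\mathcal A$ consist of the functions $\phi$ that are holomorphic in a half-plane $\Im z<c_\phi$, with $c_\phi>0$, and rapidly decreasing in each closed horizontal strip inside it. Let $\mathcal A_\infty$ be the subspace where $c_\phi=\infty$. For $\phi\in\mathcal A$ define the continuous function
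\[
E\phi(x):=\int_{\R+ic}\phi(z)S(z\pm x)\dd z,\qquad0<c<c_\phi ,
\]
which does not depend on $c$. Moving the contour past the poles at $x$ and $-x$ gives
\begin{equation}\label{eq:E-residues}
E\phi(x)=\phi(x)S(2x)+\phi(-x)S(-2x)+\int_{\R-i\epsilon}\phi(z)S(z\pm x)\dd z
\end{equation}
for $x>0$ and $0<\epsilon<w_0$.

\begin{lemma}\label{lem:inversion}
If $\phi\in\mathcal A$, then $E\phi$ is rapidly decreasing and
\begin{equation}\label{eq:inversion}
\int_0^\infty E\phi(x)\,S(s\pm x)\,m(x)\dd x=\phi(-s),\qquad\Im s>0.
\end{equation}
\end{lemma}

\begin{proof}
Take $c<w$ and fix $M>0$. The poles of $S(z\pm x)$ with $\Im z\ge-M-1$ lie within a bounded distance of $x$ or $-x$. For large $x$ we can therefore push the part $|\Re z|\le x/2$ of the contour down to $\Im z=-M$, where $S(z\pm x)=O(e^{-\alpha Mx})$ by \eqref{eq:S-bound}. On the rest of the new contour $S(z\pm x)$ is bounded and $|\Re z|\ge x/2$. Since $\phi$ is rapidly decreasing, so is $E\phi$.

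Both sides of \eqref{eq:inversion} are now holomorphic in $s$, so we may assume $0<\Im s<\epsilon<w_0/2$. We claim that
\begin{equation}\label{eq:J}
\int_0^\infty S(z\pm x)S(s\pm x)m(x)\dd x=-\frac{S(s\pm z)}{S(-2z)},\qquad\Im z=-\epsilon.
\end{equation}
The integrand is $O(e^{\alpha(\Im s-\epsilon)x})$, uniformly in $z$. Consider the odd function
\[
\Phi(x):=S(z+\tfrac{iw_1}2\pm x)\,S(s+\tfrac{iw_1}2\pm x)\sinh\frac{2\pi x}{w_1}.
\]
By \eqref{eq:G-difference}, \eqref{eq:m} and the identity
\[
\sinh(P+X)\sinh(Q+X)-\sinh(P-X)\sinh(Q-X)=\sinh(P+Q)\sinh2X,
\]
it satisfies
\[
\Phi(x+\tfrac{iw_1}2)-\Phi(x-\tfrac{iw_1}2)=\sinh\frac{\pi(z+s)}{w_2}\,S(z\pm x)S(s\pm x)m(x).
\]
In the strip $|\Im x|\le\frac12\Re w_1$ the function $\Phi$ decays like $e^{\alpha(\Im s-\epsilon)|\Re x|}$. Its only poles there are $z+iw_1/2$ and $-z-iw_1/2$, and their residues are equal. The integral of the left side over $\R$ is therefore
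\[
2S(2z+iw_1)S(s+z+iw_1)S(s-z)\sinh\frac{2\pi z}{w_1}=-2\sinh\frac{\pi(z+s)}{w_2}\,\frac{S(s\pm z)}{S(-2z)}.
\]
The hyperbolic sine on the right is nonzero, so \eqref{eq:J} follows.

Insert \eqref{eq:E-residues} into the left side of \eqref{eq:inversion}. By \eqref{eq:m}, Fubini's theorem and \eqref{eq:J} we obtain
\[
\Bigl(\int_\R-\int_{\R-i\epsilon}\Bigr)\phi(z)\frac{S(s\pm z)}{S(-2z)}\dd z .
\]
The only pole between the two lines is $z=-s$, and it contributes $\phi(-s)$.
\end{proof}

The next lemma shows that there are enough functions of the form $E\phi$.

\begin{lemma}\label{lem:total}
Suppose that $g(x)e^{-\alpha(w+\epsilon)x}\in L^1(0,\infty)$ for every $\epsilon>0$. If $\int_0^\infty g\,E\phi\dd x=0$ for all $\phi\in\mathcal A_\infty$, then $g=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\xi>0$ be a Lebesgue point of $g$, let $0<c<w/3$ and $0<\epsilon<\min(c,w_0)$, and put
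\[
\phi(z):=S(ic-z\pm\xi)\,S(iw-z)\,S(iw-2ic+z).
\]
Since $S(iw\pm x)=1$, formula \eqref{eq:saalschutz} shows that $\int_{\R+i\epsilon}\phi(z)S(z\pm x)\dd z$ is a nonzero constant times $S(ic\pm\xi\pm x)$.

In the strip $|\Im z|\le\epsilon$ the function $\phi$ is holomorphic and $O(e^{-\alpha\epsilon|\Re z|})$, by \eqref{eq:G-bound}. We approximate it by
\[
\phi_n(z):=e^{-z^2/n}\sqrt{n/\pi}\int_\R e^{-n(z-t)^2}\phi(t)\dd t,\qquad\phi_n\in\mathcal A_\infty .
\]
Moving the contour to $\R+z$ shows that $\phi_n\to\phi$ pointwise in the strip, and that the same bound holds there uniformly in $n$. Hence $E\phi_n(x)=O(e^{-\alpha(w+\epsilon)x})$ uniformly in $n$, by the definition of $E$ for $x\le1$ and by \eqref{eq:E-residues} for $x\ge1$. Dominated convergence gives
\begin{equation}\label{eq:poisson}
\int_0^\infty g(x)\,S(ic\pm\xi\pm x)\dd x=0.
\end{equation}
Now write
\[
c\,S(ic\pm\xi\pm x)=\frac{c}{c^2+(x-\xi)^2}\,r(c,x),\qquad r(c,x):=\bigl|(x-\xi+ic)S(x+ic\pm\xi)\bigr|^2 .
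\]
The first factor is $\pi$ times the Poisson kernel. The function $r$ is continuous on $[0,w/3]\times[0,\infty)$, it is $O(x^2e^{-4\alpha wx/3})$ as $x\to\infty$, and $r(0,\xi)\neq0$. Multiplying \eqref{eq:poisson} by $c$ and letting $c\downarrow0$ gives $g(\xi)=0$.
\end{proof}

\subsection{The one-variable transform}

\begin{proposition}\label{prop:factorization}
Let $\lambda,u\in i(-w,w)$ and $\phi\in\mathcal A_\infty$. Then $\widetilde\phi(z):=d(z)\phi(-z-\lambda-u)$ belongs to $\mathcal A$, and
\begin{align*}
\int_0^\infty\psi^{\lambda,u}_{\rho,\sigma}(x,y)\,E\phi(x)\,m(x)\dd x&=E\widetilde\phi(y),\\
\int_0^\infty\psi^{-\lambda,-u}_{\rho,\sigma}(x,y)\,E\widetilde\phi(y)\,m(y)\dd y&=E\phi(x).
\end{align*}
\end{proposition}

\begin{proof}
The function $d$ is holomorphic for $\Im z<w-\max(\Im\lambda,\Im u)$ and grows at most exponentially in strips, so $\widetilde\phi\in\mathcal A$. In both integrals insert \eqref{eq:psi-S} and change the order of integration. This is allowed by \eqref{eq:integrand} and the rapid decrease of $E\phi$ and $E\widetilde\phi$. The first formula is then \eqref{eq:inversion} with $s=z+\lambda+u$. Changing the signs of $\lambda,u$ replaces $d(z)$ by $1/d(-z)$. By \eqref{eq:inversion} with $s=z$, the second integral is therefore
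\[
\int S(z-\lambda-u\pm x)\frac{\widetilde\phi(-z)}{d(-z)}\dd z=\int S(z-\lambda-u\pm x)\,\phi(z-\lambda-u)\dd z=E\phi(x).\qedhere
\]
\end{proof}

Put $W:=m/h$ and $\widehat W:=m/\widehat h$. These are the weights $W_{\boldsymbol\gamma}$ and $W_{\widehat{\boldsymbol\gamma}}$ of \cite{GL}.

\begin{theorem}\label{thm:one}
Let $\rho,\sigma\in\R$ and $\lambda,u\in i(-w,w)$. The operators
\[
f\longmapsto\int_0^\infty f(x)\psi^{\lambda,u}_{\rho,\sigma}(x,\,\cdot\,)W(x)\dd x,
\qquad
g\longmapsto\int_0^\infty g(y)\psi^{\lambda,u}_{\rho,\sigma}(\,\cdot\,,y)\widehat W(y)\dd y
\]
extend uniquely from $C_{\mathrm c}^\infty(0,\infty)$ to mutually inverse unitary maps between $L^2((0,\infty),W\dd x)$ and $L^2((0,\infty),\widehat W\dd y)$. On functions of bounded support the extensions are given by the same integrals.
\end{theorem}

\begin{proof}
We work in $L^2((0,\infty),\mathrm dx)$ with the real kernel
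\begin{equation}\label{eq:U}
\begin{split}
U(x,y)&:=\sqrt{W(x)}\;\psi^{\lambda,u}_{\rho,\sigma}(x,y)\sqrt{\widehat W(y)}\\
&\phantom{:}=\sqrt{m(x)h(x)}\;\psi^{-\lambda,-u}_{\rho,\sigma}(x,y)\sqrt{m(y)\widehat h(y)};
\end{split}
\end{equation}
the second form is Lemma~\ref{lem:sign}. Write $Uf:=\int_0^\infty U(x,\cdot\,)f(x)\dd x$ and $U^{\mathrm t}g:=\int_0^\infty U(\,\cdot,y)g(y)\dd y$.

By \eqref{eq:U} the kernel is unchanged under $(\lambda,u)\mapsto(-\lambda,-u)$. So we may assume $\kappa:=-\Im(\lambda+u)\ge0$. Together with \eqref{eq:symmetries}, this invariance also shows that $U^{\mathrm t}$ is $U$ with $\rho$ and $\sigma$ interchanged.

For $\psi^{-\lambda,-u}_{\rho,\sigma}$ we can use \eqref{eq:integrand} with $\ell=\kappa$ and any small $c=\epsilon>0$. The square bracket is then at most $(\epsilon+\kappa-w)x-w|t|$. Since $\sqrt{mh}=O(e^{\alpha(w-\kappa)x})$, we get
\begin{equation}\label{eq:U-bound}
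U(x,y)=O(e^{\alpha\epsilon x})\qquad\text{for every $\epsilon>0$, uniformly for bounded $y$.}
\end{equation}

Let $\mathcal T:=\{\sqrt{mh}\,E\phi:\phi\in\mathcal A_\infty\}$. This space is dense in $L^2$ by Lemma~\ref{lem:total}, because $\sqrt{mh}=O(e^{\alpha wx})$. For $f=\sqrt{mh}\,E\phi$, Proposition~\ref{prop:factorization} and the two forms in \eqref{eq:U} give
\[
Uf=\sqrt{\widehat W}\,E\widetilde\phi,\qquad U^{\mathrm t}Uf=f .
\]
Both $f$ and $Uf$ are rapidly decreasing, so Fubini's theorem gives
\begin{equation}\label{eq:isometry}
\|Uf\|^2=\langle f,U^{\mathrm t}Uf\rangle=\|f\|^2,\qquad f\in\mathcal T.
\end{equation}

It remains to pass from $\mathcal T$ to $C_{\mathrm c}^\infty$. Let $g\in C_{\mathrm c}^\infty(0,\infty)$. For $f\in\mathcal T$ we have $|\int f\,U^{\mathrm t}g|=|\int g\,Uf|\le\|g\|\|f\|$. Hence there is $g_1\in L^2$ with $\|g_1\|\le\|g\|$ and $\int(U^{\mathrm t}g-g_1)f=0$ for all $f\in\mathcal T$. By \eqref{eq:U-bound}, Lemma~\ref{lem:total} applies to $\sqrt{mh}\,(U^{\mathrm t}g-g_1)$ and gives $U^{\mathrm t}g=g_1$. So $U^{\mathrm t}$ extends from $C_{\mathrm c}^\infty$ to a contraction. Interchanging $\rho$ and $\sigma$, so does $U$, and the two contractions are adjoint.

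By \eqref{eq:U-bound} and approximation in the norm $\|e^xf\|$, the extension of $U$ is given by its integral whenever $e^xf\in L^2$. This includes the dense space $\mathcal T$, so $U$ is an isometry by \eqref{eq:isometry}. Interchanging $\rho$ and $\sigma$ once more, its adjoint is an isometry too. Thus $U$ is unitary with inverse $U^{\mathrm t}$.
\end{proof}

\subsection{The multivariate transform}
With $x_0=\rho$ and $y_{N+1}=\sigma$, the kernel and weights of \cite{GL} are
\begin{gather*}
\boldsymbol K(\boldsymbol x,\boldsymbol y):=\frac{\boldsymbol\psi(\boldsymbol x,\boldsymbol y)}{\prod_{j=1}^NG(u_j+y_{j+1}\pm x_j)G(-u_j+x_{j-1}\pm y_j)},\\
\boldsymbol V(\boldsymbol x):=\prod_{j=1}^N\frac{m(x_j)}{G(\lambda_j\pm x_{j-1}\pm x_j)},
\qquad
\widehat{\boldsymbol V}(\boldsymbol y):=\prod_{j=1}^N\frac{m(y_j)}{G(-\lambda_j\pm y_{j+1}\pm y_j)} .
\end{gather*}

\begin{theorem}\label{thm:multi}
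Let the periods be positive or complex conjugate, let $\rho,\sigma\in\R$, and let $\lambda_j,u_j\in i(-w,w)$ for $j=1,\dots,N$. The operator
\[
(\mathscr Ff)(\boldsymbol y):=\int_{(0,\infty)^N}f(\boldsymbol x)\boldsymbol K(\boldsymbol x,\boldsymbol y)\boldsymbol V(\boldsymbol x)\dd\boldsymbol x,
\qquad f\in C_{\mathrm c}((0,\infty)^N),
\]
has a unique unitary extension $L^2((0,\infty)^N,\boldsymbol V\dd\boldsymbol x)\to L^2((0,\infty)^N,\widehat{\boldsymbol V}\dd\boldsymbol y)$. In particular $\int|\mathscr Ff|^2\,\widehat{\boldsymbol V}\dd\boldsymbol y=\int|f|^2\,\boldsymbol V\dd\boldsymbol x$. The inverse is
\[
(\mathscr F^{-1}g)(\boldsymbol x)=\int_{(0,\infty)^N}g(\boldsymbol y)\,\overline{\boldsymbol K(\boldsymbol x,\boldsymbol y)}\,\widehat{\boldsymbol V}(\boldsymbol y)\dd y_1\cdots\mathrm dy_N,
\]
where for general $g$ the successive integrals are $L^2$-limits of integrals over $(0,R)$.
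\end{theorem}

\begin{proof}
We have $|G(u+\sigma\pm x)|^2=h^u_\sigma(x)$ and $|G(-u+\rho\pm y)|^2=h^{-u}_\rho(y)$. Hence $\boldsymbol V^{1/2}\boldsymbol K\widehat{\boldsymbol V}^{1/2}=k_1\cdots k_N$, where $k_j$ is the kernel $U(x_j,y_j)$ of \eqref{eq:U} with parameters $(\lambda_j,u_j,x_{j-1},y_{j+1})$, multiplied by a unimodular function of $(x_j,y_{j+1})$ and one of $(x_{j-1},y_j)$. The function $k_j$ is continuous in its four variables. For fixed $x_{j-1},y_{j+1}$ it is the kernel of a unitary operator on $L^2(0,\infty)$, by Theorem~\ref{thm:one}.

Let $T_j$ apply this operator in the $j$th coordinate of $L^2((0,\infty)^N)$, with the two neighboring coordinates as parameters ($\rho$ and $\sigma$ at the ends). By Fubini's theorem $T_j$ is unitary, and $T_j^*$ acts by the conjugate kernel. For $f\in C_{\mathrm c}((0,\infty)^N)$, the function $T_{j+1}\cdots T_Nf$ is continuous and compactly supported in its first $j$ coordinates, so $T_j$ acts on it by its integral. Thus the unitary operator $T_1\cdots T_N$ has kernel $k_1\cdots k_N$, and it equals $\widehat{\boldsymbol V}^{1/2}\mathscr F\boldsymbol V^{-1/2}$. Its inverse $T_N^*\cdots T_1^*$ gives the stated formula.
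\end{proof}

\appendix
\section{The hyperbolic gamma function}

We list the facts used above; see \cite{R0} and \cite[Appendix~A]{R1}. For $|\Im z|<\Re w$,
\[
G(z)=\exp\Biggl(i\int_0^\infty\Bigl(\frac{\sin2tz}{2\sinh w_1t\,\sinh w_2t}-\frac z{w_1w_2t}\Bigr)\frac{\mathrm dt}t\Biggr).
\]
This function continues meromorphically to $\C$. It is symmetric in the periods and invariant under a common positive scaling of $w_1,w_2,z$. It satisfies
\begin{equation}\label{eq:G-difference}
\frac{G(z+iw_1/2)}{G(z-iw_1/2)}=2\cosh\frac{\pi z}{w_2},
\qquad\text{equivalently}\qquad
\frac{S(z+iw_1)}{S(z)}=-2i\sinh\frac{\pi z}{w_2}.
\end{equation}
The poles of $S$ are $-ikw_1-ilw_2$ and its zeros are $2iw+ikw_1+ilw_2$, for integers $k,l\ge0$. The pole at $0$ is simple with residue $i\sqrt{w_1w_2}/(2\pi)$.

Now let the periods be positive or complex conjugate. Then
\begin{equation}\label{eq:G-symmetries}
G(z)G(-z)=1,\qquad\overline{G(z)}=G(-\bar z),\qquad\overline{S(z)}=S(-\bar z).
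\end{equation}
By \cite[Theorem~A.1]{R1}, uniformly for bounded real $c$,
\begin{equation}\label{eq:G-bound}
|G(t+ic)|\asymp e^{\alpha c|t|/2},\qquad t\in\R,\quad|t|\to\infty .
\end{equation}
Consequently, for real $t,x$ and bounded real $c$,
\begin{equation}\label{eq:S-bound}
|S(t+ic\pm x)|\le Ce^{\alpha(c-w)\max(|t|,|x|)},
\end{equation}
provided both arguments keep a fixed distance from the poles.

Finally, suppose that $\boldsymbol a,\boldsymbol b\in\C^3$ and $c\in\R$ satisfy $\sum_j(a_j+b_j)=2iw$ and $-\Im a_j<c<\Im b_k$ for all $j,k$. The hyperbolic Saalsch\"utz integral is
\begin{equation}\label{eq:saalschutz}
\int_{\R+ic}\prod_{j=1}^3S(a_j+z)S(b_j-z)\dd z=\sqrt{w_1w_2}\prod_{j,k=1}^3S(a_j+b_k).
\end{equation}
See \cite[Section~4]{BRS} or \cite[Section~7]{SS}; in the latter $S(iz)$ is denoted by $\gamma^{(2)}(z)$.

\end{document}
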